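# Token Sliding is fixed-parameter tractable on all biclique-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Token Sliding with $k$ tokens can be solved in time $f(k,t)\,(|V|+|E|)$ on graphs with no $K_{t,t}$ subgraph, and more generally on semi-ladder-free graphs. Fixed-parameter tractability was open even for bounded pathwidth. The result answers the questions of Bartier, Bousquet and Mouawad on bounded-treewidth, minor-free and nowhere dense classes, and it classifies the problem on every subgraph-closed class. The main ingredient is a structural theorem: in these graphs, every possible reconfiguration can be carried out while changing the moving token only a bounded number of times. In contrast, we show that the problem is W[2]-hard on graphs of bounded clique-width.

## 1. Introduction

A *configuration* of a graph is a nonempty independent set, viewed as a set of indistinguishable tokens. A *slide* moves one token along an edge so that the result is again a configuration. Token Sliding [15] asks whether one given configuration can be turned into another by slides. It is PSPACE-complete on split graphs [6] and on graphs of bounded bandwidth [17], and NP-hard at treewidth four [1]. A central question is therefore on which classes it is fixed-parameter tractable (FPT) in the number $k$ of tokens; see the survey [9].

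### Previous results

For Token Jumping, where a token may move to any vertex, the sparse case is understood. The problem is FPT on degenerate and nowhere dense classes [16], and on graphs with no $K_{t,t}$ subgraph [8].

Token Sliding was known to be FPT on:

- graphs of bounded degree, planar graphs, and chordal graphs of bounded clique number (Bartier, Bousquet and Mouawad [5]);
- graphs of girth at least five (Bartier, Bousquet, Hanna, Mouawad and Siebertz [4]).

The methods of [5] also cover bounded genus, treedepth or feedback vertex number [5, 7]. Other algorithms restrict the sequence, by bounding its length [2] or the number of visits of a token to a vertex [12]. The problem is W[1]-hard on bipartite graphs [3].

Bartier, Bousquet and Mouawad [5] asked whether Token Sliding is FPT for bounded treewidth, or even bounded pathwidth, and named minor-free and nowhere dense classes as the next goals. For sliding *dominating* sets, the answer turned out to be negative: that problem is XL-complete at bounded pathwidth [7].

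### New results

Two vertices *touch* if they are equal or adjacent. A *semi-ladder of order $h$* consists of vertices $a_1,\dots,a_h,b_1,\dots,b_h$ such that $a_i$ does not touch $b_i$ for any $i$, and $a_i$ touches $b_j$ whenever $i<j$.

**Theorem 1.** There are a computable function $f$ and a deterministic algorithm with the following property. Given $h$, a graph $G$ with no semi-ladder of order $h$, and two configurations of size $k$, it solves Token Sliding in time $f(k,h)\,(|V(G)|+|E(G)|)$. On a yes-instance it also outputs a sequence of slides.

**Corollary 2.**

1. Token Sliding can be solved in time $f(k,3t)\,(|V|+|E|)$ on graphs with no $K_{t,t}$ subgraph. In particular, it is FPT on all bounded-treewidth, minor-free, nowhere dense and bounded-degeneracy classes.
2. On a subgraph-closed class, Token Sliding is FPT if the class omits some $K_{t,t}$, and W[1]-hard otherwise.

*Proof.* In a semi-ladder the $a_i$ are distinct, and so are the $b_i$. If its order is $3t$, at least $t$ of $b_{t+1},\dots,b_{3t}$ lie outside $\{a_1,\dots,a_t\}$, which gives a $K_{t,t}$. This proves (1). A subgraph-closed class containing every $K_{t,t}$ contains all bipartite graphs, so (2) follows from (1) and [3]. ∎

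Theorem 1 also covers dense classes such as map graphs and fixed powers of nowhere dense classes [14].

A *run* is a sequence of consecutive slides of one token. The structural result behind Theorem 1 is the following.

**Theorem 3.** There is a computable function $L(k,h)$ such that, in a graph with no semi-ladder of order $h$, any two mutually reachable configurations of size $k$ are joined by at most $L(k,h)$ runs. In particular, they are joined by at most $L(k,h)\,|V|$ slides.

Finally, tractability does not extend from treewidth to clique-width.

**Theorem 4.** On some class of bounded clique-width, Token Sliding and Token Jumping are both W[2]-hard parameterized by $k$.

### Method

We prove Theorem 3 by induction on $k$. Suppose many mutually reachable configurations agree on $r\ge1$ vertices. We show that many of them can be made to agree on $r+1$ vertices with few runs. Hence a shortest sequence of runs cannot often come close to occupying one fixed vertex. A long sequence with this property yields a semi-ladder.

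Theorem 3 alone does not give an algorithm, since runs have unbounded length. Our algorithm solves a bounded number of increasingly strict relaxations, in which the tokens can be routed separately. If all of them are feasible, we let each token follow its route from a randomly chosen relaxation and repair the remaining conflicts.

The use of semi-ladders and of progressively stricter relaxations is inspired by Fabiański, Pilipczuk, Siebertz and Toruńczyk [14]. Exchanging the roles of two tokens (Lemma 6) is a standard device for unlabeled pebbles [10]. Diverting the first token that comes near a target (Lemma 7) is in the spirit of [4, 5]. The proofs of Theorems 1 and 3 use no outside result other than Ramsey's theorem.

## 2. Preliminaries

In Sections 2–4, $G$ has no semi-ladder of order $h$. All subgraphs are induced, so they inherit this property.

We write $N[X]$ for the closed neighborhood of $X$, and $X+v$, $X-v$ for adding and removing a vertex. Sets $X,Y$ are *apart*, written $X\perp Y$, if no vertex of $X$ touches a vertex of $Y$.

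There is a run from $Z+u$ to $Z+v$ with the tokens on $Z$ stationary exactly when $u$ and $v$ lie in a connected vertex set apart from $Z$. We allow $u=v$, and a run can always be taken along an induced path. Let $d_H(I,J)$ be the least number of runs from $I$ to $J$ in the graph $H$, and put $d=d_G$.

We use three facts without comment:

- A sequence of slides can be reversed.
- A sequence remains legal when some tokens are deleted.
- If $B$ is independent, a sequence in $G-N[B]$ can be performed in $G$ with additional stationary tokens on $B$.

### Clean families

A quantity is *bounded* if it is at most a computable function of $k$ and $h$. We consider families indexed by a finite ordered set $\Omega$. To *thin* $\Omega$ is to replace it by a subset, with the guarantee that at least $n$ indices remain whenever the original size is at least some computable function of $n,k,h$. A bounded number of successive thinnings is again a thinning. Statements about thinning concern sufficiently large $\Omega$.

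**Lemma 5.** Let $(x^j_1,\dots,x^j_q)$, $j\in\Omega$, be vertex tuples of bounded length. We can thin $\Omega$ so that:

- **(C1)** whether $x^i_r$ touches $x^j_{r'}$ depends only on $r$, $r'$, and which of $i<j$, $i=j$, $i>j$ holds;
- **(C2)** if $x^j_r\perp x^j_{r'}$ for some $j$, then $x^i_r\perp x^j_{r'}$ for all $i,j$.

In particular, given sets $A_j\perp B_j$ of bounded size, we can thin so that $A_i\perp B_j$ for all $i,j$.

*Proof.* The pigeonhole principle and Ramsey's theorem give (C1). Keep at least $h$ indices. If (C2) failed, $x^i_r$ would touch $x^j_{r'}$ for all $i<j$ or for all $i>j$, but never for $i=j$. Taking $h$ indices in increasing or decreasing order would give a semi-ladder. For the last statement, list $A_j$ and $B_j$ in one tuple. ∎

A family satisfying (C1) and (C2) is *clean*. Subfamilies of clean families are clean. Since touching is symmetric, each coordinate $r$ of a clean family is of one of two kinds:

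- *tight*: $x^i_r$ touches $x^j_r$ for all $i,j$;
- *spread*: $x^i_r\perp x^j_r$ for all $i\ne j$.

### Three lemmas that hold in every graph

The first says that an additional token can obstruct a short sequence of runs only if it touches a small set.

**Lemma 6 (frames).** Let $H$ be a subgraph of $G$ and let $d_H(I,J)\le\ell$. There is a set $F$ with $I\subseteq F\subseteq V(H)$ and $|F|\le |I|+4\ell$ such that every $w\in V(G)$ with $w\perp F$ satisfies
$$d_{H+w}(I+w,\,J+w)\le 2\ell .$$
We call $F$ a *frame*.

*Proof.* Take the runs along induced paths. Let $F$ consist of $I$ and the first two and last two vertices of each path. Every configuration at the start or end of a run is contained in $F$.

Let $w\perp F$, and consider a run along $p_0,\dots,p_n$ with stationary set $Z$. If $w$ is apart from the path, the run is still legal. Otherwise let $p_\alpha$ and $p_\beta$ be the first and last vertices of the path that touch $w$. Then $2\le\alpha\le\beta\le n-2$.

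The connected set $\{w,p_\beta,\dots,p_n\}$ is apart from $Z+p_0$, so the token on $w$ can run to $p_n$. The connected set $\{p_0,\dots,p_\alpha,w\}$ is apart from $Z+p_n$, so the token on $p_0$ can then run to $w$. Thus two runs lead from $Z+p_0+w$ to $Z+p_n+w$. ∎

**Lemma 7.** Let $v\perp I$. Suppose a sequence of at most $\ell$ runs starting at $I$ visits a vertex touching $v$. Then $d(I,\,I-u+v)\le2\ell$ for some $u\in I$.

*Proof.* Stop when a token first touches $v$, and extend its run to $v$. Let $u$ be its starting vertex. Now undo the runs of all other tokens, in reverse order. This is legal because none of them has touched $v$. ∎

**Lemma 8.** Let $H$ be connected, and suppose that every vertex of $H$ belongs to a configuration reachable from $I$ in $H$. Then the same holds with $I$ replaced by any nonempty $Z\subseteq I$.

*Proof.* Let $W$ be the union of the configurations reachable from $Z$. If $W\ne V(H)$, choose $z\notin W$ with a neighbor in $W$. Consider the number of neighbors of $z$ in a configuration reachable from $Z$. This number is sometimes positive, and it changes by at most one per slide. It never equals one, since the unique neighboring token could then slide to $z$. So it is always at least two.

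However, some sequence leads from $I$ to a configuration containing $z$. Keeping only the tokens of $Z$ gives a sequence from $Z$ to a configuration with no neighbor of $z$, a contradiction. ∎

## 3. Proof of Theorem 3

We use induction on $k$, with $L(1,h)=1$. Fix $k\ge2$, and put $\Lambda=\max_{k'<k}L(k',h)$. In every subgraph of $G$, mutually reachable configurations with fewer than $k$ tokens are then joined by at most $\Lambda$ runs.

**Observation 9.** Let $I,J$ have size $k$ and be mutually reachable in a subgraph $H$. If $I$ meets at least two components of $H$, then $d_H(I,J)\le2\Lambda$.

Indeed, first reconfigure the tokens in one component met by $I$, and then all the others.

### 3.1 Replacing one token

The next lemma concerns many sequences with the same start, each avoiding its own obstacle. It makes one token end on the same vertex in many of them, without changing the other final positions.

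**Lemma 10 (replacement).** Let $Y$ be a configuration with $|Y|<k$. Let $B_j$, $j\in\Omega$, be pairwise apart independent sets of a common size less than $k$, and put $G_j=G-N[B_j]$. Suppose $Y_j$ is reachable from $Y$ in $G_j$, and let $a_j\in Y_j$.

Then we can thin $\Omega$ and choose $i\in\Omega$ so that, for every $j\in\Omega$, the set $Y_j-a_j+a_i$ is a configuration reachable from $Y$ in $G_j$.

*Proof.* Choose a sequence $\sigma_j$ of exactly $\Lambda$ runs from $Y$ to $Y_j$ in $G_j$. Name the tokens by their starting vertices. Thin so that, for each $s$, the token making run $s$ does not depend on $j$, and so that the token $\tau$ ending on $a_j$ does not depend on $j$.

After $s$ runs of $\sigma_j$, let $\tau$ be on $x^j_s$ and the other tokens on $Z^j_s$. Call a pair $(i,j)$ *$s$-good* if $Z^j_s+x^i_s$ is a configuration reachable from $Y$ in $G_j$. Pairs $(j,j)$ are always good. We show by induction on $s$ that, after thinning,

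> $(*_s)$ all pairs with $i<j$ are $s$-good, or all pairs with $i>j$ are $s$-good.

The lemma follows from $(*_\Lambda)$ by taking $i$ to be the first or last index. Statement $(*_0)$ holds because all sequences start at $Y$. Assume $(*_{s-1})$.

**Suppose run $s$ is not made by $\tau$.** It is then a run from $Z^j_{s-1}$ to $Z^j_s$ in $G_j-N[x^j_s]$. Let $F_j$ be a frame for it in that graph. We have $x^j_s\perp F_j\cup B_j$. By Lemma 5, thin so that $x^i_s\perp F_j\cup B_j$ for all $i,j$. By Lemma 6, every $(s-1)$-good pair is $s$-good.

**Suppose run $s$ is made by $\tau$.** Write $u_j=x^j_{s-1}$, $v_j=x^j_s$ and $Z_j=Z^j_s$. Let $C_j$ be the component of $G-N[B_j\cup Z_j]$ containing $u_j$ and $v_j$.

List the independent set $B_j\cup Z_j$ as a tuple $(w^j_r)_r$, with $B_j$ first, and thin to a clean family. Let $T_j$ and $S_j$ be the sets of entries in tight and spread coordinates, respectively. Since the sets $B_j$ are pairwise apart, $B_j\subseteq S_j$ and $T_j\subseteq Z_j$. By (C2), entries in different coordinates are apart, whichever tuples they come from. This has two consequences.

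1. Suppose $\tau$ is on a vertex apart from $T_i\cup T_j$, and the other tokens are on $Z_j$. Then the tokens on $T_j$ can be moved to $T_i$, and back, within $G_j$. Each tight coordinate needs at most one slide.
2. If $i\ne j$ and $y\in S_j$ touches $C_i$, then $y\in C_i$. This is because $y\perp S_i\cup T_i$.

By Ramsey's theorem, thin further so that:

3. For $i\ne j$, whether $w^j_r\in C_i$ depends only on $r$ and on whether $i<j$.

*Case (a): $C_i\perp S_j$ for all $i\neq j$.* Let $(i,j)$ be $(s-1)$-good. Starting from $Z_j+u_i$, move $T_j$ to $T_i$, run $\tau$ through $C_i$ from $u_i$ to $v_i$, and move $T_i$ back to $T_j$. To justify the use of (1), we first thin by Lemma 5 so that $\{u_i,v_i\}\perp T_j$ for all $i,j$. Hence $(i,j)$ is $s$-good.

*Case (b): some $C_i$ touches some $S_j$ with $j\ne i$.* Let $S=\bigcup_{j\in\Omega}S_j$. By (2) and (3), $C_i$ touches $S$ for every $i$, except possibly the first or last index, which we then discard.

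For each remaining $i$, take a shortest path $Q_i$ in $C_i$ from $v_i$ to a vertex $z_i$ touching $S$. Then $Q_i-z_i\perp S$. Say that $z_i$ touches $y_i\in S_{e(i)}$. Since $C_i\perp S_i$, we have $e(i)\ne i$. By (2), $y_i\in C_i$.

Keep at least half of the indices so that $e(i)>i$ for all of them, or $e(i)<i$ for all of them. By symmetry assume the former. (The index $e(i)$ may be discarded, but (3) still applies to it.) Since $z_j\perp S_j$ and $v_j\perp T_j$, we can thin so that $z_i\perp S_j$ and $v_i\perp T_j$ for all remaining $i,j$.

Let $j<i$ be remaining indices. Both are smaller than $e(i)$, so (3) gives $y_i\in C_j$. Therefore $y_i\perp T_i\cup T_j$, and the connected set $Q_i+y_i$ is apart from $T_i\cup S_j$.

Start from $Z_j+v_j$, which $\sigma_j$ reaches, and perform these steps in $G_j$:

- run $\tau$ through $C_j$ to $y_i$;
- move $T_j$ to $T_i$;
- run $\tau$ through $Q_i+y_i$ to $v_i$;
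- move $T_i$ back to $T_j$.

The result is $Z_j+v_i$. So all pairs with $i>j$ are $s$-good. ∎

### 3.2 Enlarging a common part

A *reachability class* is a maximal set of mutually reachable configurations. For such a class $R$, let $U(R)$ be the union of its members.

**Lemma 11 (growth).** Let $R$ be a reachability class of configurations of size $k$ such that $G[U(R)]$ is connected. Suppose that $I_j\in R$, $j\in\Omega$, all contain a set $Y$ with $1\le|Y|<k$.

Then we can thin $\Omega$ and find a set $Y^+$ of size $|Y|+1$ such that each $I_j$ is within $4\Lambda+2$ runs of a configuration containing $Y^+$.

*Proof.* Put $P_j=I_j\setminus Y$.

**Step 1: the first contact.** For each $j$ we find the following objects, omitting the index $j$ for now:

- a configuration $B$ reachable from $P$ in $G-N[Y]$;
- a vertex $b\in B$ and a neighbor $p$ of $b$ with $p\perp B-b$;
- a configuration $Y'$ reachable from $Y$ in $G-N[B]$ with $p\perp Y'$;
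- a configuration $Y''$ reachable from $Y$ in $G-N[B]$ in which exactly one vertex $a$ touches $p$.

Take a sequence of slides that starts at $Y\cup P$ and visits all members of $R$. After $s$ slides, let $Y^s$ and $P^s$ be the positions of the tokens that started in $Y$ and in $P$. Since $G[U(R)]$ is connected, there is a least $n\ge1$ such that $\bigcup_{s\le n}Y^s$ and $\bigcup_{s\le n}P^s$ are not apart. Thus $Y^s\perp P^{s'}$ for all $s,s'<n$.

Suppose slide $n$ moves a $P$-token, from $b$ to $p$. Put $B=P^{n-1}$ and $Y'=Y^{n-1}$, so that $p\perp Y'$. Let $s<n$ be largest such that $p$ touches $Y^s$. Then $p\perp Y^{s+1}$, so $p$ touches exactly one vertex of $Y^s$. Put $Y''=Y^s$.

Suppose instead that slide $n$ moves a $Y$-token to a vertex $a$. Let $s$ be largest with $s<n$ such that $a$ touches $P^s$. Since $a\perp P^n=P^{n-1}$, we have $s+1<n$. Slide $s+1$ moves a $P$-token from a vertex $p$ touching $a$ to some vertex $b$. Put $B=P^{s+1}$, $Y'=Y$ and $Y''=Y^n$. Here $a\perp B$ and $Y^n-a\subseteq Y^{n-1}$, so all requirements hold.

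In both cases $I_j$ is within $\Lambda$ runs of $Y\cup B_j$. It remains to reach a suitable configuration from $Y\cup B_j$ in $3\Lambda+2$ runs.

**Step 2: gaining a common vertex.** Put $G_j=G-N[B_j]$. Let $F_j\subseteq V(G_j)$ be a frame for a sequence of at most $\Lambda$ runs from $Y''_j$ to $Y$ in $G_j$. List
$$Y,\quad b_j,\quad B_j-b_j,\quad p_j,\quad Y'_j,\quad a_j,\quad Y''_j-a_j,\quad F_j$$
in one tuple, padding $F_j$ with repetitions, and thin to a clean family. By (C1), one of the following three cases holds.

*Case 1: the sets $B_j$ are not pairwise apart.* By (C2), some coordinate of $B_j$ is tight. Call its entry $w_j$, and fix an index $i$. By (C2), $w_i\perp Y\cup(B_j-w_j)$. So at most one slide moves the token on $w_j$ to $w_i$. Take $Y^+=Y+w_i$.

In the other two cases the sets $B_j$ are pairwise apart, so Lemma 10 applies.

*Case 2: $\{b_i,p_i\}$ touches $\{b_j,p_j\}$ for all $i,j$.* Apply Lemma 10 successively to each of the $|Y|$ vertices of $Y'_j$. We obtain a single configuration $Y^*$ that is reachable from $Y$ in $G_j$ for every remaining $j$. Each vertex of $Y^*$ comes from some $Y'_{i'}$ in the clean family. By (C2), $Y^*\perp\{b_j,p_j\}$ for every $j$.

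Fix a remaining index $i$. Move $Y$ to $Y^*$ in $G_j$, using at most $\Lambda$ runs. The set $\{b_j,p_j,b_i,p_i\}$ is connected, and by (C2) it is apart from $Y^*\cup(B_j-b_j)$. So one more run moves the token on $b_j$ to $b_i$. Take $Y^+=Y^*+b_i$.

*Case 3: $\{b_i,p_i\}\perp\{b_j,p_j\}$ for all $i\ne j$.* Apply Lemma 10 to $a_j\in Y''_j$. Let $i$ be the index it provides, and remove $i$ from $\Omega$. For each remaining $j$, proceed as follows.

1. Move $Y$ to $Y''_j-a_j+a_i$ in $G_j$, using at most $\Lambda$ runs.
2. Run the token on $a_i$ through $p_i$ to $b_i$. This is legal: $\{p_i,b_i\}$ is apart from $(Y''_j-a_j)\cup(B_j-b_j)$ by (C2), and from $b_j$ by the case assumption.
3. Run the token on $b_j$ through $p_j$ to $a_j$. These vertices are apart from $(Y''_j-a_j)\cup(B_j-b_j)$ by Step 1. They are also apart from $b_i$: use the case assumption for $b_j,p_j$, and (C2) for $a_j$.
4. The configuration is now $(Y''_j+b_i)\cup(B_j-b_j)$. Since $b_j\perp F_j$, (C2) gives $b_i\perp F_j$. By Lemma 6, at most $2\Lambda$ runs lead from $Y''_j+b_i$ to $Y+b_i$ in $G_j+b_i$. This graph is apart from $B_j-b_j$.

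We have used at most $3\Lambda+2$ runs. Take $Y^+=Y+b_i$. ∎

**Lemma 12.** There are bounded numbers $m$ and $\Delta$ such that, whenever $I_1,\dots,I_m$ are mutually reachable configurations of size $k$ with a common vertex, $d(I_i,I_j)\le\Delta$ for some $i\ne j$.

*Proof.* Put $\Delta=2k(4\Lambda+2)$, and let $R$ be their reachability class. Every member of $R$ meets every component of $G[U(R)]$. If this graph is disconnected, use Observation 9.

Otherwise apply Lemma 11 a total of $k-1$ times, starting with the common vertex. Choose $m$ so that at least two indices survive. The corresponding configurations are both within $(k-1)(4\Lambda+2)$ runs of one configuration. ∎

### 3.3 Shortest sequences are short

Let $I_0,\dots,I_n$ be a shortest sequence of runs between two configurations of size $k$, with a fixed path for each run. Then $d(I_\alpha,I_\beta)=|\alpha-\beta|$. We must bound $n$.

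For an interval $X=[\alpha,\beta]$, of *length* $\beta-\alpha$, let $U(X)$ be the set of vertices occupied at some moment from $I_\alpha$ to $I_\beta$. This includes the inner vertices of the runs.

Call an index $\alpha$ *$\rho$-near* a vertex $c$ if $I_\alpha$ is within $\rho$ runs of a configuration containing $c$. Put $K(\rho)=m(2\rho+\Delta+1)$. Then:

> $(\dagger)$ For each vertex $c$, fewer than $K(\rho)$ indices are $\rho$-near $c$.

Otherwise we could choose $m$ such indices with pairwise differences greater than $2\rho+\Delta$, contradicting Lemma 12.

**Claim A.** There is a computable $f_A(\ell)$, depending also on $k,h$, such that for $\ell\geq1$ every interval $X$ of length at least $f_A(\ell)$ has a subinterval $X'$ of length $\ell$ and a vertex $c\in U(X)$ with $c\perp U(X')$.

*Proof.* Consider the indices $\alpha$ with $[\alpha,\alpha+\ell]\subseteq X$. List each $I_\alpha$ as a tuple. If $X$ is long enough, we can thin to a clean family with $K(2\ell)$ indices. Let $c$ be the first entry of one of these tuples. By (C2), $c$ touches at most one vertex of each of them.

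Suppose $c$ touches $U([\alpha,\alpha+\ell])$ for a retained index $\alpha$. Then $\alpha$ is $2\ell$-near $c$: if $c$ touches $I_\alpha$, at most one slide is needed, and otherwise Lemma 7 applies. By $(\dagger)$, this cannot hold for all retained indices. ∎

**Claim B.** Put $q=k(k+4\Lambda)$ and $f_B(\ell)=\ell+K(2\ell+2\Lambda)$. Every interval $X$ of length at least $f_B(\ell)$ has a subinterval $X'$ of length $\ell$ and a set $D\subseteq U(X)$ with $|D|\le q$ and $U(X')\subseteq N[D]$.

*Proof.* Let $H=G[U(X)]$. For each $\alpha\in X$, every vertex of $H$ lies in a configuration reachable from $I_\alpha$ in $H$. In particular, $I_\alpha$ meets every component of $H$. Since $X$ has length greater than $2\Lambda$, Observation 9 shows that $H$ is connected.

Fix $c\in V(H)$, and let $[\alpha,\alpha+\ell]\subseteq X$. For each $u\in I_\alpha$, Lemma 8 and induction give a sequence of at most $\Lambda$ runs in $H$ from $I_\alpha-u$ to a configuration containing $c$. Choose a frame in $H$ for each of these $k$ sequences, and let $D_\alpha$ be their union. Then $|D_\alpha|\le q$ and, since $k\ge2$, we have $I_\alpha\subseteq D_\alpha\subseteq U(X)$.

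Suppose some $v\in U([\alpha,\alpha+\ell])$ is apart from $D_\alpha$. By Lemma 7, at most $2\ell$ runs lead from $I_\alpha$ to $I_\alpha-u+v$ for some $u$. By Lemma 6, at most $2\Lambda$ more lead to a configuration containing $c$. So $\alpha$ is $(2\ell+2\Lambda)$-near $c$.

By $(\dagger)$, some $\alpha$ has no such $v$. Take $X'=[\alpha,\alpha+\ell]$ and $D=D_\alpha$. ∎

By Lemma 5 there is a bounded number $r$ with the following property. Given $r$ pairs $c_s\perp D_s$ with $|D_s|\le q$, there are $s<s'$ with $c_{s'}\perp D_s$.

Suppose $n\ge(f_A\circ f_B)^r(1)$. Applying Claims A and B alternately gives intervals
$$[0,n]=X_1\supseteq X_1'\supseteq X_2\supseteq\dots\supseteq X_r'\supseteq X_{r+1},$$
vertices $c_s$, and sets $D_s$ of size at most $q$, such that
$$c_s\in U(X_s),\qquad c_s\perp U(X'_s),\qquad D_s\subseteq U(X_s'),\qquad U(X_{s+1})\subseteq N[D_s].$$
Then $c_s\perp D_s$ for every $s$, while $c_{s'}$ touches $D_s$ whenever $s<s'$. This contradicts the choice of $r$. Hence $n$ is bounded, and Theorem 3 follows. ∎

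## 4. Proof of Theorem 1

Let $I,J$ be the input configurations, and put $L=L(k,h)$. Fix a numbering $1,\dots,k$ of the tokens of $I$.

### 4.1 Plans and their relaxations

A *plan* consists of:

- a schedule $\pi:[L]\to[k]$;
- positions $x_{\tau,s}$ for $\tau\in[k]$ and $0\le s\le L$, where $x_{\tau,0}$ is the starting vertex of $\tau$, the $x_{\tau,L}$ enumerate $J$, and $x_{\tau,s}=x_{\tau,s-1}$ for $\tau\ne\pi(s)$;
- for each $s\in[L]$, a path from $x_{\pi(s),s-1}$ to $x_{\pi(s),s}$.

The *footprint* $W_{\tau,s}$ is the vertex set of this path if $\tau=\pi(s)$, and $\{x_{\tau,s}\}$ otherwise. A plan is *valid* if
$$W_{\tau',s}\cap N[x_{\tau,s}]=\emptyset\qquad\text{for all } s\in[L],\ \tau\ne\pi(s),\ \tau'\ne\tau. \tag{1}$$
By Theorem 3, every yes-instance has a valid plan.

For $S\subseteq V(G)$, partition $V(G)$ into *$S$-classes* according to the set $N[v]\cap S$. Let $N_S[x]$ be the union of the $S$-classes entirely contained in $N[x]$. A plan is *$S$-valid* if (1) holds with $N_S$ in place of $N$. A valid plan is $S$-valid for every $S$.

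**Lemma 13.** We can find an $S$-valid plan, or decide that none exists, in time $g(k,L,|S|)\,(|V|+|E|)$ for a computable $g$.

*Proof.* There are at most $2^{|S|}$ classes. By counting the neighbors of each vertex in each class, compute every $N_S[x]$, represented as a set of classes.

Enumerate the schedule, the assignment of tokens to the vertices of $J$, and the values $M_{\tau,s}=N_S[x_{\tau,s}]$ for $\tau\neq\pi(s)$. The number of choices is bounded in terms of $k,L,|S|$.

For each choice, the constraints on different tokens are independent. At stage $s$, token $\tau$ must stay in
$$V_{\tau,s}=V(G)\setminus\bigcup_{\tau'\notin\{\tau,\pi(s)\}}M_{\tau',s}.$$
We compute its set $X_s$ of possible positions after stage $s$, starting with $X_0=\{x_{\tau,0}\}$.

- If $\tau=\pi(s)$, then $X_s$ is the set of vertices reachable from $X_{s-1}\cap V_{\tau,s}$ in $G[V_{\tau,s}]$.
- Otherwise $X_s=\{x\in X_{s-1}\cap V_{\tau,s}:N_S[x]=M_{\tau,s}\}$.

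Finally, check that $X_L$ contains the target assigned to $\tau$, and recover the positions and paths by backtracking. ∎

### 4.2 The algorithm

Put
$$\varepsilon=\frac1{kL\,2^{k+3}},\qquad M=2\,k^L\,k!\;\varepsilon^{-hkL}.$$

> Set $S_0=\emptyset$. For $j=1,\dots,M$, find an $S_{j-1}$-valid plan $\Pi_j$. If there is none, answer **no**. Otherwise obtain $S_j$ by adding all positions $x^j_{\tau,s}$ of $\Pi_j$ to $S_{j-1}$.
>
> If all $M$ rounds succeed, answer **yes**.

Since $|S_j|\le Mk(L+1)$, the running time is as claimed. The answer **no** is always correct. It remains to show that $J$ is reachable from $I$ when all rounds succeed.

### 4.3 Selecting a subfamily of plans

Let $\Omega\subseteq[M]$ index at least $M/(k^Lk!)$ plans with the same schedule $\pi$ and the same assignment of tokens to $J$.

Repeat the following step as long as possible. Suppose that for some $(\tau,s)\in[k]\times[L]$, a vertex $z$ touches $x^j_{\tau,s}$ for more than $\varepsilon|\Omega|$ indices $j\in\Omega$, but not for all of them. Then keep only the indices for which it does.

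No pair $(\tau,s)$ is used $h$ times. Otherwise, let $z_1,\dots,z_h$ be the vertices used with it, and let $y_a$ be the position $x^j_{\tau,s}$ of a plan discarded because of $z_a$. Then $z_a\perp y_a$, and $z_a$ touches $y_b$ for $a<b$. This is a semi-ladder.

So the process stops within $hkL$ steps, with $|\Omega|\ge2$. For each $(\tau,s)$, every vertex now touches $x^j_{\tau,s}$ either for all $j\in\Omega$ or for at most $\varepsilon|\Omega|$ of them. Let $\Gamma_{\tau,s}$ be the set of vertices of the first kind.

Let $\Omega_0$ consist of the first $\lfloor|\Omega|/2\rfloor$ indices, and let $\Omega_1$ consist of the rest. Since $|\Omega_0|>\varepsilon|\Omega|$,
$$\Gamma_{\tau,s}=\bigcap_{j\in\Omega_0}N[x^j_{\tau,s}].$$
For $i\in\Omega_1$, all positions on the right belong to $S_{i-1}$. So $\Gamma_{\tau,s}$ is a union of $S_{i-1}$-classes. It is also contained in $N[x^i_{\tau,s}]$, and therefore in $N_{S_{i-1}}[x^i_{\tau,s}]$.

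As $\Pi_i$ is $S_{i-1}$-valid, its footprint $W^i_{\tau',s}$ avoids $\Gamma_{\tau,s}$ whenever $\tau\ne\pi(s)$ and $\tau'\ne\tau$. We conclude:

> $(\ddagger)$ Let $\tau\ne\pi(s)$, $\tau'\ne\tau$ and $i\in\Omega_1$. Each vertex of $W^i_{\tau',s}$ touches $x^j_{\tau,s}$ for at most a $2\varepsilon$ fraction of the indices $j\in\Omega_1$.

### 4.4 Mixing the plans

Choose $j(1),\dots,j(k)\in\Omega_1$ independently and uniformly at random. Put
$$y_{\tau,s}=x^{j(\tau)}_{\tau,s},\qquad I_s=\{y_{\tau,s}:\tau\in[k]\}.$$
Then $I_0=I$ and $I_L=J$.

Fix $s\in[L]$, and order the tokens as $\tau_1=\pi(s),\tau_2,\dots,\tau_k$. Let $H_r$ be the subgraph induced by the footprints $W^{j(\tau_a)}_{\tau_a,s}$ with $a\le r$. For $r=1,\dots,k$, we try to construct a legal sequence of at most $2^{r-1}$ runs with $r$ tokens in $H_r$, from $\{y_{\tau_a,s-1}:a\le r\}$ to $\{y_{\tau_a,s}:a\le r\}$. This sequence will depend only on $j(\tau_1),\dots,j(\tau_r)$.

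For $r=1$, use the path of the moving token. Suppose the sequence has been constructed for some $r<k$. Lemma 6 gives a frame $F\subseteq V(H_r)$ with
$$|F|\le r+2^{r+1}\le2^{k+1}.$$
The index $j(\tau_{r+1})$ is independent of $F$. By $(\ddagger)$, the vertex $w=y_{\tau_{r+1},s}=y_{\tau_{r+1},s-1}$ touches $F$ with probability at most $2^{k+2}\varepsilon$. If it does not, Lemma 6 gives the sequence for $r+1$.

The total failure probability, over all $s$ and $r$, is at most $kL\,2^{k+2}\varepsilon=1/2$. So for some choice of indices, every $I_s$ is a configuration of size $k$ reachable from $I_{s-1}$. Hence $J$ is reachable from $I$.

To output a sequence deterministically, try all tuples in $[M]^k$ whose plans share a schedule and a final assignment, and perform this construction for each. Every attempt needs a bounded number of graph searches. This proves Theorem 1. ∎

## 5. Proof of Theorem 4

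We adapt the synchronized tapes that Bousquet, Deschamps, Mary, Mouawad and Pierron [7] used for dominating sets. We reduce from Dominating Set, which is W[2]-hard [13]. Let $(D,\kappa)$ be an instance with $V(D)=[n]$.

**Construction.** Let $\Theta$ consist of two vertices $o,o'$ and, for each $v\in[n]$, a path
$$o,\ (v,1),\ \dots,\ (v,2n),\ o'.$$
The *levels* along each path are $0,1,\dots,2n+1$. Call $(v,2u)$ *bad* if $u\notin N_D[v]$.

The vertex set of $G$ is partitioned into $k=2\kappa+2$ cliques:

- for each $i\in[\kappa]$, a copy $X_i$ of $V(\Theta)$ and a copy $E_i$ of $E(\Theta)$;
- a *clock* $\mathbb Z_3$;
- a *selector* $\{s_1,\dots,s_\kappa\}$.

In addition, join each $x\in X_i$ to every $e\in E_i$ not incident with $x$ in $\Theta$, to the clock vertex $c$ with $\mathrm{level}(x)\equiv c+2\pmod 3$, and to $s_i$ if $x$ is bad.

A configuration of size $k$ has one token in each clique. Every move therefore stays within a clique, and jumping coincides with sliding. Call the token in $X_i$ *head $i$*. The token in $E_i$ forces it to move along edges of $\Theta$, and can be repositioned to any edge at the head.

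Initially all heads are on $o$, the clock is $0$, and the selector is on $s_1$. In the target, all heads are on $o'$, the clock is $2n\bmod3$, and the selector is on $s_1$. In each case the edge tokens are on fixed edges incident with the heads.

**Correctness.** Along any sequence we can maintain an integer $\lambda$, initially $0$ and congruent to the clock value, such that every head has level $\lambda$ or $\lambda+1$. Heads cannot leave these two levels while the clock is fixed. A clock move either increases $\lambda$ by one, which requires all heads to be at level $\lambda+1$, or decreases it by one, which requires all heads to be at level $\lambda$.

Suppose the target is reached. Consider the first moment a head is on $o'$, and the last earlier moment a head is on $o$. Strictly between these moments, head $i$ stays in the interior of one path, say that of $v_i$. Meanwhile $\lambda$ goes from at most $0$ to at least $2n$. So for each $u\in[n]$, at some intermediate moment all heads have level $2u$. The selected head is then not on a bad vertex, so some $v_i$ dominates $u$.

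Conversely, suppose $v_1,\dots,v_\kappa$ dominate $D$. Advance the heads along the corresponding paths one level at a time, advancing the clock after each of the levels $1,\dots,2n$ is reached. While all heads are at level $2u-1$, select an $i$ with $u\in N_D[v_i]$. At the end, move the selector and the edge tokens to their targets.

**Clique-width.** The graph $G[X_i\cup E_i]$ is the complement of the 1-subdivision of $\Theta$, which has treewidth at most two. Bounded treewidth implies bounded clique-width, and complementation at most doubles clique-width [11].

With six times as many labels, we can also record the level modulo 3 and the badness of each vertex of $X_i$. We then attach $s_i$. Add these gadgets one after another, reusing the same labels and joining each new selector vertex to the earlier ones. Finally add the clock. The number of labels is an absolute constant. ∎

## 6. Remaining questions

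The functions $L$ and $f$ come from iterated Ramsey arguments and are very large. We do not obtain a polynomial kernel or a single-exponential dependence on $k$, and the sequence we output need not be shortest. Our results also leave open whether Token Sliding is polynomial-time solvable at treewidth two when $k$ is unbounded.
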